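# Cylinders in Mori Fiber Spaces: affine 3-spaces in Fano threefolds of Picard number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubouloz and Kishimoto characterized the forms of the quintic del Pezzo threefold which contain the affine space $\mathbb A^3$. We extend their criterion to all smooth projective threefolds of Picard number one over a field of characteristic zero. Exactly eight families occur. This decides the existence of vertical $\mathbb A^3$-cylinders in Mori Fiber Spaces of relative dimension three with smooth general fibers. Along the way we find a compactification of $\mathbb C^3$ by a Fano threefold of genus twelve without special lines.

## Introduction

An open subset $Z\times\mathbb A^r$ of the total space of a Mori Fiber Space $f$ is a *vertical $\mathbb A^r$-cylinder* if the restriction of $f$ to it factors through $Z$. Such a subset exists precisely when the generic fiber of $f$ contains an $\mathbb A^r$-cylinder. In relative dimension three, the cylinders of maximal dimension thus lead to the following question: which threefolds of Picard number one over a non-closed field $k$ contain $\mathbb A^3_k$?

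Over $\mathbb C$, the smooth ones are $\mathbb P^3$, the quadric $Q$, the quintic del Pezzo threefold $V_5$, and certain prime Fano threefolds $V_{22}$ of genus twelve [PS, Pe, Fu90, Fu93, Pr]. Dubouloz and Kishimoto [DK] proved that a $k$-form of $V_5$ contains $\mathbb A^3_k$ if and only if it has a *special line* defined over $k$, that is, a line with normal bundle $\mathcal O(1)\oplus\mathcal O(-1)$. They also discussed $\mathbb P^3$ and $Q$. Forms of some singular weighted hypersurfaces were treated later in [KKW].

Two classes of smooth threefolds remain: the forms of $V_{22}$, and the threefolds whose Picard number increases over $\overline k$. The geometrically rational members of the second class form six families, whose rationality over $k$ was studied by Kuznetsov and Prokhorov [KP21]. Among them are:

- $X_{(4,4)}$, the blow-up of $Q$ along a rational normal quartic, which has two divisorial contractions;
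- $X_{(2,2,2)}$, the intersection of divisors of degrees $(1,1,0),(0,1,1),(1,0,1)$ in $(\mathbb P^2)^3$, which has three.

A line on $V_{22}$ is *ordinary* or *special* according as its normal bundle is $\mathcal O\oplus\mathcal O(-1)$ or $\mathcal O(1)\oplus\mathcal O(-2)$. The double projection from a line is a birational map to $V_5$, whose inverse contracts a hyperplane section $F\subset V_5$.

**Definition.** A line on $V_{22}$ is *very special* if $F$ is singular along a special line of $V_5$. An *isolated pair* is a union of two ordinary lines which meet each other and meet no other line.

**Theorem.** *Let $Y$ be a smooth projective geometrically connected threefold of Picard number one over a field $k$ of characteristic zero. Then $Y$ contains $\mathbb A^3_k$ if and only if it is one of the following:*

1. *a form of $\mathbb P^3$, $Q$, $(\mathbb P^1)^3$ or of the flag threefold, with a $k$-rational point;*
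2. *a form of $V_5$ with a special line defined over $k$;*
3. *a form of a $V_{22}$ with a very special line or an isolated pair defined over $k$;*
4. *a form of an $X_{(4,4)}$ whose two exceptional divisors are tangent at a $k$-rational point;*
5. *a form of an $X_{(2,2,2)}$ whose three exceptional divisors have a common $k$-rational point.*

*Furthermore, $Y$ contains $\mathbb A^3_k$ as soon as it contains an open $k$-form of $\mathbb A^3$.*

Case (2) is the criterion of [DK]. In case (3), the two lines of the pair may be conjugate.

**Corollary.** *In characteristic zero, a Mori Fiber Space of relative dimension three with smooth general fibers contains a vertical $\mathbb A^3$-cylinder if and only if its generic fiber is in this list.*

Very special lines are special, and they give the known four-dimensional family of compactifications of genus twelve [Fu93, Pr]. Isolated pairs appear to be new even over $\mathbb C$: Example 10 is a $V_{22}$ which contains $\mathbb A^3$ and has no special line. For this reason we take from the literature on compactifications of genus twelve only Theorem 1 below, and we determine the singular lines of the boundary afresh. We do not treat singular generic fibers, nor do we extend the result of [DK] on $\mathbb A^2$-cylinders.

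Section 1 collects preliminary material. Section 2, the main technical part, studies the boundary of $\mathbb A^3$ in $V_{22}$. The use of the conductor and of adjunction there goes back to [PS, Fu93]. Sections 3 and 4 treat forms of $V_{22}$ and threefolds of higher geometric Picard number. Our topological treatment of boundaries with two components follows the approach of Kishimoto and Nagaoka [Ki, Na]. The Theorem is derived in Section 5.

## 1. Geometry of $V_5$, $V_{22}$ and of boundary divisors

In proving necessary conditions we may assume that $k$ is finitely generated and that $\overline k\subset\mathbb C$. Sections 1 and 2 take place over $\mathbb C$, and homology has integer coefficients unless indicated. We write $n(B)$ for the number of irreducible components of a curve $B$. We write $\sigma$ and $f$ for a minimal section and a fiber of $\mathbb F_n$. A *root* is a $(-2)$-curve.

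### 1.1. Boundaries

**Theorem 1** ([PS, Pe, Fu90, Fu93]). *Let $X$ be a smooth projective threefold of Picard number one and $D$ a divisor with $X\setminus D\simeq\mathbb A^3$. Then $X$ is $\mathbb P^3$, $Q$, $V_5$ or a $V_{22}$. In the last case $D$ is a non-normal hyperplane section.*

**Lemma 2.** *Let $X$ be a smooth projective threefold with $X\setminus D\simeq \mathbb A^3$.*

a) *The components of $D$ form a basis of $\operatorname{Pic}X$, and $H_i(D)\simeq H_i(X)$ for $i\le4$. The third Betti numbers of resolutions of these components add up to $b_3(X)$.*

b) *Suppose that $H_3(X)=0$, that $D=D_1\cup D_2$ with $H_1(D_i)=0$, and that $H_2(D_1)\to H_2(X)$ has finite cokernel. Then $B=D_1\cap D_2$ satisfies $H_1(B)=0$ and $n(B)=b_2(D_1)+b_2(D_2)-b_2(X)$. If the cokernel is zero, then $H_2(B)\to H_2(D_2)$ is onto.*

*Proof.* The affine space has trivial Picard group and only constant units, and $H_i(X,D)=H^{6-i}(\mathbb A^3)$. So $H^3(D,\mathbb Q)$ is pure of weight three, hence equal to the $H^3$ of a resolution. Assertion b) follows from the Mayer–Vietoris sequence, since $H_1(B)$ is torsion free. ∎

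**Lemma 3.** *An anticanonical divisor on $\mathbb F_n$ whose support has $H_1=0$ is of one of the following types:*

- *(α) $2s+\sum m_if_i$, where $s$ is a section;*
- *(β) $s_1+s_2+2f$, where $s_1,s_2$ are disjoint sections;*
- *(γ) a reduced curve with one singular point and at most three components, at most one of which is a fiber.*

*Proof.* Outside case (α), the horizontal part is reduced of arithmetic genus $1-v$, where $v\le2$ counts the fibers with multiplicity. If $v=2$, it consists of two disjoint sections, and distinct fibers would create a cycle. If $v\le1$, any two components meet, and the absence of cycles gives (γ). ∎

### 1.2. Hyperplane sections of $V_5$

We use the following classical facts; see [FN], [KPS, §5.1] and [DK, §1].

Lines which are not special have trivial normal bundle and are called ordinary. Special lines are pairwise disjoint. At most two lines pass through each point of a special line $\lambda$, and $\lambda$ has a point $y_\lambda$ lying on no other line.

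The lines meeting a line $\lambda$, called *rulings*, sweep out a hyperplane section $Z_\lambda$ with singular locus $\lambda$. Projection from $\lambda$ contracts $Z_\lambda$ onto a twisted cubic. It identifies $V_5\setminus Z_\lambda$ with the complement in $Q$ of a hyperplane section, which is a cone exactly when $\lambda$ is special.

Every hyperplane section has Euler characteristic $\chi=2+b_2$ and is one of the following.

- $Z_\lambda$ with $\lambda$ ordinary. Here $b_2=2$. The normalization is $\mathbb F_1$, polarized by $\sigma+3f$, and the preimage $\sigma$ of $\lambda$ covers it twice.
- $Z_\lambda$ with $\lambda$ special. Here $b_2=1$. The normalization is $\mathbb F_3$, polarized by $\sigma+4f$. The preimage of $\lambda$ is $\sigma\cup f_0$, both curves map isomorphically onto $\lambda$, and $\sigma\cap f_0$ maps to $y_\lambda$. The lines of $Z_\lambda$ other than $\lambda$ are pairwise disjoint.
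- A Du Val del Pezzo surface. If $b_2=1$, it has an $A_4$ point, its class group is $\mathbb Z$, and it contains a single line, which is special.

The $A_4$ surface contains no rational normal quintic, since its curves of degree five are hyperplane sections.

### 1.3. Sarkisov links from $V_{22}$

Let $X$ be a $V_{22}$, let $H=-K_X$, and let $C\subset X$ be a line ($d=1$) or a smooth conic ($d=2$). By [IP, §§4.3–4.4], [KPS, §5.2] and [KP18, §2] there is a link
$$X\xleftarrow{\ q\ }\tilde X\dashrightarrow X^+\xrightarrow{\ q^+\ }V .$$
Here $q$ is the blow-up of $C$, with exceptional divisor $E$, and the middle map is a flop. The morphism $q^+$, with exceptional divisor $G$, blows up a curve $\Gamma$. This is a rational normal quintic in $V=V_5$ if $d=1$, and a smooth rational sextic in $V=Q$ if $d=2$.

The hyperplane class of $V$ is $H'=H-2E$, and $-K_{X^+}=(d+1)H'-G$ is nef. The transform $E^+\sim dH'-G$ of $E$ maps onto a surface $F\subset V$.

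If $d=1$, the image $H_C\subset X$ of $G$ is the only hyperplane section of multiplicity at least three along $C$, and $X\setminus H_C\simeq V\setminus F$. The flopping curves are the lines meeting $C$ and, if $C$ is special, the negative section of $E\simeq\mathbb F_3$. The flopped curves are the bisecant lines of $\Gamma$. Every rational normal quintic in $V_5$ arises in this way.

If $d=2$, no hyperplane section is triple along $C$. Since the Hilbert scheme of conics is $\mathbb P^2$ [KPS], $E$ is $\mathbb F_0$ or $\mathbb F_2$. Thus $-K_{\tilde X}$ is ample on $E$ unless $C$ is a special line.

For lines, the first assertion of the next lemma is known; see for instance [DFK].

**Lemma 4.** a) *$F$ is non-normal if and only if $C$ is a special line.*

b) *Let $R$ be a flopped curve. Assume that $F$ is normal, or that $F=Z_\lambda$ with $\lambda$ special and $R\neq\lambda$. Then $R$ comes from a line $\ell_R\ne C$ meeting $C$, and every prime divisor $M\subset X$ with transform $M^+$ satisfies*
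$$\operatorname{mult}_{\ell_R}M=\operatorname{mult}_RM^++M^+\cdot R .$$

*Proof.* If $F$ is normal, its minimal resolution $S$ is a weak del Pezzo surface. The ideal of $\Gamma$ becomes invertible on $S$, so $S$ is also a crepant resolution of $E^+$. If $C$ were a special line, $S$ would dominate the minimal resolution $\mathbb F_3$ of the anticanonical image of $E$, which is impossible.

Suppose that $d=1$ and $F=Z_\lambda$. Since $\Gamma$ projects onto a twisted cubic, it meets $\lambda$ in length two and a general ruling once. So $\lambda$ is flopped, and the anticanonical image of $E$ is covered by lines through one point. Hence $C$ is special.

Suppose that $d=2$ and $F$ is non-normal. Then $F$ is singular along a line. It is not a cone, because it lies in no tangent hyperplane of $Q$. Its normalization is therefore a smooth quartic scroll or the Veronese surface. The latter contains no smooth rational sextic. On $\mathbb F_0$ and $\mathbb F_2$, the classes of $\Gamma$ and of the conductor are $(\sigma+4f,\sigma)$ and $(\sigma+5f,\sigma+f)$. So the singular line is $4$-secant to $\Gamma$, contradicting the nefness of $-K_{X^+}$. This proves a).

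If $F$ is normal, $S\to E$ is a morphism. Its nontrivial fibers are chains made of roots and one $(-1)$-curve at an end, and these $(-1)$-curves are the flopped curves. So $R$ is a line, $E^+\cdot R=-1$, and the differential of an equation of $E^+$ has at most a simple zero along $R$. Hence $\mathcal N_R$ has type $(-1,-1)$ or $(0,-2)$. The same holds in the other case of b), where $R$ is an ordinary line of $V_5$.

By [Re], a general hyperplane section through the contracted point has an $A_1$ singularity, and its preimages on both sides are its minimal resolution. On this surface, the transforms of a divisor restrict to $aR+\Theta$ and $a^+R+\Theta$, where $a,a^+$ are the two multiplicities. Their degrees on $R$ are opposite, which gives the formula. Applied to $E$, it shows that the flopping curve is not contained in $E$. That curve has $E$-degree and $H$-degree one. ∎

## 2. The boundary of $\mathbb A^3$ in $V_{22}$

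In this section $X$ is a $V_{22}$ and $X\setminus D\simeq\mathbb A^3$.

### 2.1. The conductor

**Proposition 5.** *$D$ is singular along a line or a smooth conic.*

*Proof.* Assume the contrary. Let $\nu:D^\nu\to D$ be the normalization. Let $\Sigma\subset D$ and $N\subset D^\nu$ be the Cohen–Macaulay curves defined by the conductor $\mathcal I=\nu_*\omega_{D^\nu}$. They are nonempty by Theorem 1. Let $\pi:T\to D^\nu$ be the minimal resolution and $L$ the pull-back of $H$. Then $K=K_T=-\Delta$ with $\Delta$ effective.

By Lemma 2, $b_3(T)=0$, so $T$ is rational. As $H^2(\mathcal O_{D^\nu})=0$, the singularities of $D^\nu$ are rational, and $\mathcal I\mathcal O_T=\mathcal O_T(-\Delta)$ by [Li, Theorem 12.1]. From $H^1(\mathcal I)=0$, $\chi(\mathcal I)=1$ and $\chi(\mathcal O_D)=2$ we get $h^0(\mathcal O_\Sigma)=1$ and $h^1(\mathcal O_\Sigma)=0$. The components of $\Sigma$ are thus smooth rational curves, of degree at least three by assumption. Put $\delta=\deg\Sigma$. Computing $\chi(\mathcal I(1))$ on $D$ and on $T$ gives $K\cdot L=-2\delta$.

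Since $H_*(D^\nu,N)=H_*(D,\Sigma)$, Lemma 2 shows that the components of $N$ span $H_2(D^\nu,\mathbb Q)$ and that
$$b_2(D^\nu)=1+n(N)-n(\Sigma).$$

*Step 1. There is no $\mathbb P^1$-fibration on $T$ for which all $\pi$-exceptional curves are vertical and all components of $N$ are horizontal.*

Let $\Phi$ be a fiber of such a fibration. We have $b_2(D^\nu)\ge2$ and $\Delta\cdot\Phi=2$. So $b_2(D^\nu)=2$, $\Sigma$ is integral, and $N$ consists of two sections, each of degree $\delta$. They have the same intersection numbers with $L$ and $\Phi$. Hence they do not span $H_2(D^\nu,\mathbb Q)$, a contradiction.

*Step 2. If $\Sigma$ is smooth or $\delta\le6$, then $K^2=\delta-4$.*

Here $\Sigma$ is smooth, or a nodal union of two cubics, or a double structure on a cubic. So it is a local complete intersection. At general points of $\Sigma$ the transversal singularity of $D$ is $A_i$ with $i\le4$. The equation of $D$ thus lies in $\mathcal I_{\Sigma/X}^2$ generically, hence everywhere.

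Let $\tilde X$ be the blow-up of $\Sigma$, with exceptional divisor $E$. The transform $\tilde D$ has class $H-2E$, and $T\to\tilde D$ is a morphism under which $E$ pulls back to $\Delta$. As $\deg\mathcal N_\Sigma=\delta-2$, we get $K^2=E^2(H-2E)=\delta-4$.

Moreover $T\to\tilde D$ is crepant, so $\tilde D$ is normal with Du Val singularities. If $\Sigma$ is smooth, a $\pi$-exceptional curve $A$ is therefore a root or a fiber of $E$. In particular $K\cdot A\le1$.

*Step 3. The divisor $M=K+L$ is nef and big, and $\delta=3$.*

If $M$ is not nef, then $T$ is a $\mathbb P^1$-bundle with $L\cdot\Phi=1$. Since $D$ spans $\mathbb P^{12}$, it is not a cone. So $\pi$ is an isomorphism, contradicting Step 1.

If $M$ is nef but not big, then $M\sim(11-\delta)\Phi$ for a $\mathbb P^1$-fibration with $L\cdot\Phi=2$. By Step 1 some $\pi$-exceptional curve $A$ is horizontal. Then $K\cdot A\ge11-\delta>0$, so $A\subset\Delta$. As $\Delta\cdot\Phi=2$, the curve $N$ is integral and $\Sigma$ is smooth. Step 2 gives $0=M^2=18-3\delta$, whence $K\cdot A\geq5$, a contradiction.

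So $M$ is nef and big, and Kawamata–Viehweg vanishing gives
$$0\le\chi(K+M)=12+K^2-3\delta.$$
Since $T\not\simeq\mathbb P^2$, we get $\delta\le6$. By Step 2, $\delta\le4$ and $\Sigma$ is smooth. Let $T\to T_1$ contract successively all $(-1)$-curves orthogonal to $M$.

If $\delta=4$, then $M^2=6$ and $(K_{T_1}+M)\cdot M=-2$. Hence $T_1=\mathbb F_n$, with $M\cdot\Phi=1$ and $L\cdot\Phi=3<\delta$. A horizontal $\pi$-exceptional curve $A$ has $M\cdot A\le1$, so it is the negative section and $n\ge4$. This contradicts $K\cdot A\le1$. Step 1 therefore excludes $\delta=4$.

*Step 4. The case $\delta=3$.*

Now $M^2=9$ and $(K_{T_1}+M)\cdot M=2$, so $\Phi=K_{T_1}+M$ is nef. By the Hodge index theorem $\Phi^2=0$. Thus $\Phi$ defines a $\mathbb P^1$-fibration, $K_{T_1}^2=5$ and $L\cdot\Phi=4$. A $\pi$-exceptional root $A$ has $\Phi\cdot A\le(K+M)\cdot A=0$, so the fibration descends to $\tilde D$.

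Let $B=E\cap\tilde D$. By Lemma 2, $H_1(B)=0$ and $n(B)=b_2(\tilde D)$. The degrees of the components of $B$ are divisible by three, so each fiber of $\tilde D$ has a number $c\ge1$ of components outside $B$. Computing $b_2(\tilde D)$ from the fibration shows that $B$ has $2+\sum(c-1)$ horizontal components. As $\Delta\cdot\Phi=2$, these are two sections of multiplicity one, and $c=1$ for all fibers.

Since $K_{T_1}^2=5$, some fiber $\Phi_0$ of $T_1$ has two or four components. They are $(-1)$-curves or roots. So all curves of $T$ over $\Phi_0$ have $L$-degree at most two.

Suppose first that no component of $B$ lies over $\Phi_0$. Since $c=1$, the morphism $T\to T_1$ is an isomorphism near $\Phi_0$, and $\Phi_0=2g+2r_0+r_1+r_2$. Here $g$ is the only $(-1)$-curve, and $r_0$ meets $g,r_1,r_2$. The two sections meet the roots $r_i$, so these lie in $\Delta$. From $\Delta\cdot g=1$ and $\Delta\cdot r_0=0$ we see that all three have multiplicity one. As $H_1(\Delta)=0$, the node $r_0\cap r_1$ splits $\Delta$ as $\Delta'+\Delta''$ with $\Delta'\cdot\Delta''=1$. Then $\Delta'\cdot(K+\Delta')$ is odd, which is absurd.

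So a component of $B$ lies over $\Phi_0$, and by its degree it is a fiber of $E$. By Step 1, another fiber of $E$ in $B$ is horizontal. Hence $B\subset E$ has type (α). Its double section is vertical and meets the first fiber, so it lies over $\Phi_0$. But it has degree three, a contradiction. ∎

### 2.2. Double projection from a singular curve

Suppose that $D$ has multiplicity two along a line or a smooth conic $C$, and use the notation of §1.3. The transform $D^+$ is the preimage of a hyperplane section $D'\subset V$ not containing $\Gamma$. The flopping curves lie in the transform of $D$ and the flopped curves lie in $E^+$. So $X^+\setminus(D^+\cup E^+)\simeq\mathbb A^3$.

This open set is the union of $V\setminus(F\cup D')$ and of an $\mathbb A^1$-bundle over $\Gamma\setminus(D'\cup\operatorname{Sing}F)$. Put $B'=F\cap D'$, and let $m$ be the number of points of $\Gamma\cap(D'\cup\operatorname{Sing}F)$. Euler characteristics give
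$$n(B')=b_2(F)+b_2(D')+m-2.\tag{2.1}$$
Since $D^+$ contains a fiber of $G$ and the transform of a line, $H_2(D^+)\to H_2(X^+)$ is onto. By Lemma 2, $H_1(B')=0$ and the components of $D^+\cap E^+$ generate $H_2(E^+)$.

**Proposition 6.** a) *If $C$ is a conic, then $D$ is singular along a line.*

b) *If $C$ is an ordinary line, then $D'=Z_\lambda$ for a special line $\lambda\subset F$. If $\lambda$ is bisecant to $\Gamma$, then $D$ is triple along a line. Otherwise $C$ meets exactly one other line $C'$, the singular lines of $D$ are $C$ and $C'$, and $D$ is double along both.*

*Proof.* Let $S$ be the minimal resolution of $F$ and $\Delta\in|-K_S|$ the pull-back of $D'$. The components of $\Delta$ and the roots generate $\operatorname{Pic}S$. The roots outside $\Delta$ are orthogonal to all components of $\Delta$, so they span a unimodular root lattice of rank less than eight. Hence there are none. Thus $F\setminus D'=S\setminus\Delta$ is smooth with trivial Picard group.

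We have $\Gamma^2=d+2$ on $S$. Contract successively the $(-1)$-curves disjoint from $\Gamma$. The result $\overline S$ is not $\mathbb P^2$, where the conic through the five points would give a $4$-secant line. So $\overline S$ is one of:

- $\mathbb F_1$ with $\Gamma\sim\sigma+2f$, if $d=1$;
- $\mathbb F_0$ with $\Gamma\sim\sigma+2f$, or $\mathbb F_2$ with $\Gamma\sim\sigma+3f$, if $d=2$.

Let $\overline\Delta$ be the image of $\Delta$. If $j$ of the $d+2$ contracted curves lie outside $\Delta$, then (2.1) reads
$$n(\overline\Delta)=b_2(D')+m+j .$$
If $\overline\Delta$ has type (γ), then $n(\overline\Delta)>m$ forces $\Gamma$ through its singular point. Only smooth points are then blown up, so $j=d+2$, which is impossible. In types (α) and (β) we have $m\ge n(\overline\Delta)-1$. Hence
$$b_2(D')=1,\qquad j=0,\qquad m=n(\overline\Delta)-1 .$$

We call *cluster* a maximal chain of infinitely near points blown up by $S\to\overline S$. We describe it by the multiplicities in $\Delta$ of its successive exceptional curves. The following rules apply.

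- Each multiplicity is positive, and is one less than that of the anticanonical divisor at the point blown up.
- No point of $\Gamma$ or of a root is blown up.
- A connected union of roots meets $\Gamma$ at most once, because $\Gamma$ is smooth in $V$. If it does meet $\Gamma$, it lies in the pull-back of $G$.

a) There are four points. By Lemma 4 it suffices to find a flopped curve in $\Delta$, that is, a $(-1)$-curve of $G$-degree at least three.

On $\mathbb F_2$, the section $\sigma$ is a root meeting $\Gamma$, so each fiber is blown up at most once. Type (α) then allows at most $\sum(m_i-1)\le3$ points. In type (β), with $s_1=\sigma$, the only possibility is the cluster $(2,2,2,1)$ along $s_2$. Then $s_2$ becomes a $(-1)$-curve with $\Gamma\cdot s_2=3$.

On $\mathbb F_0$, a curve of class $\sigma$ meets $\Gamma$ twice, so it is blown up at most once. The divisor $2\sigma+f_1+f_2$ allows only one cluster, of size at most three. For $2\sigma+2f$ we have $\sigma\cap f\in\Gamma$, and the clusters must be $(1)$ on $\sigma$ and $(1,2,1)$ on $f$. In type (β) we may assume $s_1\cap f\in\Gamma$, and the cluster must be $(2,3,2,1)$ at $s_2\cap f$. In these two cases $\sigma$, respectively $s_2$, becomes a $(-1)$-curve. It meets $\Gamma$ twice and meets the connected union of roots containing $f$. So its $G$-degree is at least three.

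b) There are three points. We first show that $\Delta$ contains at least two $(-1)$-curves. Otherwise there is a single cluster. If $\sigma\not\subset\overline\Delta$, then $\overline\Delta=2s+f$ with $s\cap f\in\Gamma$. The cluster is $(1,2,1)$ along $s$, and $s$ becomes a second $(-1)$-curve.

If $\sigma\subset\overline\Delta$, it must become a root, so the cluster starts on $\sigma$. Positivity forces the fiber through that point to lie in $\overline\Delta$, so this fiber must become a root too. We obtain a chain of roots meeting $\Gamma$ twice, which is excluded.

So $D'$ has $b_2=1$ and $B'$ contains two lines. By §1.2, $D'=Z_\lambda$ with $\lambda$ special. A member of $|\sigma+4f|$ on $\mathbb F_3$ which contains two fibers contains $\sigma$. Hence $\lambda\subset F$ and $B'$ is a union of lines.

Projection from $\lambda$ identifies $F\setminus D'\subset V\setminus D'\simeq\mathbb A^3$ with a plane or with a quadric having nondegenerate quadratic part. Being smooth with trivial Picard group, it is a plane. So the components of $\Delta$ are independent, and $m=1$.

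In $2s+f$ the fiber would remain a conic. Therefore $\overline\Delta=2\sigma+3f$ with $\sigma\cap f\in\Gamma$, and $f$ is blown up. There are three cases.

- *$f$ is blown up once.* The clusters are $(2,1)$ on $f$ and $(1)$ on $\sigma$. The line $f$ meets two other lines of $B'$, so it is $\lambda$. It meets $\Gamma$ and the root $\sigma$, so it is bisecant.
- *$f$ is blown up at two distinct points.* Then $B'$ contains three concurrent lines, which is impossible on $Z_\lambda$.
- *The cluster is $(2,4,3)$ along $f$.* Then $\Delta$ has no component of multiplicity one, so it contains every $(-1)$-curve. Thus $F$ contains exactly two lines, $\lambda$ and $R$. Also $\Gamma$ meets $D'$ only at the singular point of $F$.

If $\lambda$ is bisecant, Lemma 4 shows that $D$ is triple along $\ell_\lambda$. Otherwise we are in the last case, $R$ is the only flopped curve, and $D$ is double along $C'=\ell_R$. All singular curves of $D^+$ lie in $E^+$, so $D$ has no other singular line. ∎

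**Proposition 7.** *If $D$ has multiplicity two along a special line $C$, then $C$ is very special and is the only singular line of $D$.*

*Proof.* By Lemma 4 and its proof, $F=Z_\lambda$ and $\Gamma\cap\lambda$ has length two. Let $P$ be the pull-back of $D'$ to the normalization of $F$. It is connected. If $\lambda\not\subset D'$, the vanishing of $H_1(B')$ implies that the point $y=\lambda\cap D'$ has only one preimage. If $\lambda\subset D'$, let $t$ be the number of other lines in $B'$, so that $n(B')=t+1$.

Suppose that $\lambda$ is ordinary, so that $n(B')=b_2(D')+m$. If $\lambda\not\subset D'$, then $y$ is a branch point of $\sigma\to\lambda$ and $P$ contains at most one distinct fiber. So $m=1$. If $\lambda\subset D'$, then $m\ge t\ge1$, so $m=t$ and $b_2(D')=1$. Hence $D'=Z_\mu$ with $\mu$ special. The only other line of $Z_\mu$ meeting $\lambda$ is $\mu$, and it does so at a branch point. Again $m=1$.

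In both cases $\Gamma$ is tangent to $\sigma$ at a ramification point. Its image in $V$ is then singular, a contradiction.

So $\lambda$ is special and $n(B')=b_2(D')+m-1$. If $\lambda\not\subset D'$, then $y=y_\lambda$, the curve $P$ is irreducible, and $m=1$. The surface $D'$ contains no line through $y_\lambda$, so it is normal. If $\lambda\subset D'$, then $\Gamma$ meets $f_0$ and the $t$ rulings at distinct points. So $m=t+1$ and $b_2(D')=1$. As $D'\neq F$ and special lines are disjoint, $D'$ is the $A_4$ surface. Hence $t=0$ and $m=1$.

In both cases $\Gamma$ meets $\lambda$ only at $y_\lambda$, so $\lambda$ is its only bisecant. Thus the negative section of $E$ is the only flopping curve. Every line of $X$ other than $C$ therefore maps to a line of $V$ not contained in $F$. Since $D'$ is normal, $D$ is not singular along it. ∎

**Corollary 8.** *One of the following holds:*

1. *$D$ is triple along exactly one line, which is very special;*
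2. *$D$ is singular along exactly one line, which is very special;*
3. *the singular lines of $D$ form an isolated pair.*

*Proof.* If $D=H_\ell$ for a line $\ell$, then $V\setminus F\simeq\mathbb A^3$, so $b_2(F)=1$. Since $F$ contains $\Gamma$, it is not the $A_4$ surface, and $\ell$ is very special. As $G$ is smooth, any other singular line of $D$ meets $\ell$. By Lemma 4 b), the negative section of $E$ corresponds to $\lambda$, and $D$ has multiplicity $G\cdot R=2$ along each line meeting $\ell$.

Otherwise $D$ is double along some line, by Propositions 5 and 6 a). If one of its singular lines is special, Proposition 7 gives (2). If not, Proposition 6 b), applied to each of them, gives (3). ∎

## 3. Forms of $V_{22}$ over non-closed fields

**Theorem 9.** *If a $k$-form $Y$ of a $V_{22}$ contains a form of $\mathbb A^3$, then it has a very special line or an isolated pair defined over $k$. Conversely, in both cases $Y$ contains $\mathbb A^3_k$.*

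*Proof.* The curve given by Corollary 8 is determined by the boundary, hence is Galois invariant. This proves the first assertion.

If $\ell$ is a very special line over $k$, then the link, the surface $F=Z_\lambda$ and the line $\lambda$ are defined over $k$. So $Y\setminus H_\ell\simeq V\setminus Z_\lambda$ is the complement in a quadric of the tangent hyperplane at a $k$-point. This is $\mathbb A^3_k$.

Now let $\ell\cup\ell'$ be an isolated pair defined over $k$. We work on $X=Y_{\overline k}$ and project from $\ell$. There is a single flopped curve $R$. So $S\to E=\mathbb F_1$ has exceptional chain $e_1,e_2,R$, where the $e_i$ are roots.

The surface $F$ is singular at every point of $\Gamma\cap R$. Otherwise the fiber of $G$ over such a point would meet $R$, have $E^+$-degree one, and not lie in $E^+$. By the negativity lemma its transform in $\tilde X$ would have $E$-degree zero. It would be a line meeting $\ell'$ and disjoint from $\ell$.

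Hence $S$ has a further root $A$. Any such root is a fiber of $G$, so it has anticanonical degree one in $X^+$. It thus comes from $\sigma$ or from a fiber of $E$. There is only one, because $F$ is not the $A_4$ surface. So $F$ has a single singular point, of type $A_3$, and $A$ is an end of its chain of roots.

The pull-back of $G$ is $\Gamma$ plus an integral combination of these roots, and $G\cdot A=-1$, $G\cdot e_i=0$. This forces $\Gamma$ to meet the end opposite to $A$, and $G|_S=\Gamma+A+e_1+e_2$. As $G\cdot R=2$, we get $\Gamma\cdot R=1$. The point $\Gamma\cap R$ of $S$ lies on a root, so the opposite end is $e_2$ and $A=\sigma$.

Let $\lambda\subset S$ be the transform of the fiber through the blown-up point. Then
$$\Delta=2\sigma+3\lambda+4e_1+3e_2+2R\in|-K_S| .$$
Its complement is $\mathbb A^2$, it meets $\Gamma$ in one point, and $\lambda,R$ are the only lines of $F$. A line joining $\lambda$ to a point of $F\setminus\lambda$ lies in $F$, and likewise for $R$. Hence, as sets,
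$$F\cap Z_\lambda=F\cap Z_R=\lambda\cup R.\tag{3.1}$$
It follows that $F\cdot Z_\lambda=3\lambda+2R$. An ordinary line $\lambda$ would appear with even multiplicity, so $\lambda$ is special.

Thus $F\setminus Z_\lambda$ is a plane in $V\setminus Z_\lambda\simeq\mathbb A^3$, and $\Gamma\setminus Z_\lambda\simeq\mathbb A^1$. By [AM] there are coordinates $u,v,w$ in which $F=\{w=0\}$ and $\Gamma=\{v=w=0\}$. Let $D_\ell\subset X$ be the hyperplane section corresponding to $Z_\lambda$. Then
$$X\setminus D_\ell=\operatorname{Spec}\overline k[u,v/w,w],$$
and $H_\ell$ has equation $w=0$ there.

By Lemma 4, $D_\ell$ is singular along $\ell'$. Symmetrically, $D_{\ell'}$ is double along $\ell$. Since $\lambda$ is the only special line of $F$, Proposition 6 b) gives $D_{\ell'}=D_\ell$. So this divisor is defined over $k$. Let $U\subset Y$ be its complement.

By symmetry, $H_{\ell'}$ is also defined on $U_{\overline k}$ by a coordinate $w'$. By Lemma 4 it corresponds to $Z_R$, so it is disjoint from $\{w=0\}$ by (3.1). Hence $w'=c+wg$ with $c$ constant. As $w'-c$ is irreducible, $g$ is constant. The span of $1$ and $w$ is therefore Galois stable.

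We obtain a morphism $U\to\mathbb A^1_k$ which is a trivial $\mathbb A^2$-bundle over $\overline k$. Its fibers are affine planes, since forms of $\mathbb A^2$ are trivial in characteristic zero [Ka]. An $\mathbb A^2$-fibration over $\mathbb A^1_k$ is trivial [Sa, BCW]. So $U\simeq\mathbb A^3_k$. ∎

**Example 10.** Take for $V_5\subset\mathbb P^6$ the equations (see [IKTT])
$$\begin{gathered}x_0x_4=x_1x_3-x_2^2,\qquad x_0x_5=x_1x_4-x_2x_3,\qquad x_0x_6=x_2x_4-x_3^2,\\ x_1x_6=x_2x_5-x_3x_4,\qquad x_2x_6=x_3x_5-x_4^2.\end{gathered}$$
Let $(X,\ell)$ correspond to the rational normal quintic
$$\Gamma=\{(1:t+t^4:t^2:1:t:t^5:t^3-1)\}\subset F=\{x_3=x_0\}.$$
We claim that *$X$ contains $\mathbb A^3$ and has no special line.*

Denote the coordinate points by $p_i$. The line $\lambda=\langle p_5,p_6\rangle$ is special, with $Z_\lambda=\{x_0=0\}$. We have $F\cap Z_\lambda=\lambda\cup R$ with $R=\langle p_1,p_5\rangle$. The surface $F\setminus Z_\lambda$ is a plane containing $\Gamma\setminus Z_\lambda\simeq\mathbb A^1$. As above, $Z_\lambda$ gives a boundary of $\mathbb A^3$ in $X$.

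Since $F$ is smooth at $p_1$ and $p_6$, it is normal. The line $\lambda$ meets $\Gamma$ only once, transversally. By Proposition 6 and Corollary 8, $\ell$ belongs to an isolated pair.

Any line of $X$ outside this pair lifts to $X^+\setminus E^+$ with the same normal bundle. Its image in $V_5$ is a line meeting $\Gamma$ and $\{x_3=0\}$ in the chart $x_0=1$. In the coordinates $(x_2,x_3,x_4)$, these two points are $(t^2,1,t)$ and $(s,0,-s^2)$. Projection from $R$ maps $V_5$ birationally onto the quadric $x_0x_6=x_2x_4-x_3^2$. The line through the two points lies on this quadric exactly when
$$(t^2-s)(t+s^2)=1.$$
This curve is smooth, because the only nonzero critical value of the left-hand side is $1/16$. First order deformations of our line inject into its tangent space. So the line is ordinary.

## 4. Threefolds of higher geometric Picard number

Let $Y$ be a geometrically rational Fano threefold of Picard number one such that $X=Y_{\overline k}$ has Picard number $\rho>1$. By [KP21, Theorem 1.1], which combines results of Prokhorov and Alzati–Bertolini, $X$ is one of the following:

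- $(\mathbb P^1)^3$, the flag threefold, $X_{(4,4)}$ or $X_{(2,2,2)}$;
- $X_{(3,3)}$, a blow-up of $\mathbb P^3$ along a curve of genus three;
- $X_{(1,1,1,1)}$, a divisor of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$.

The nef cone is spanned by a basis $H_1,\dots,H_\rho$ of $\operatorname{Pic}X$, consisting of the hyperplane classes of the projections. The Galois group permutes them transitively [KP21, §2.1].

**Lemma 11.** *If $U\subset Y$ is a form of $\mathbb A^3$, the components of $X\setminus U_{\overline k}$ can be numbered so that $D_i\sim H_i$. The types $X_{(3,3)}$ and $X_{(1,1,1,1)}$ do not occur. If $X$ is homogeneous, then $Y(k)\ne\emptyset$.*

*Proof.* As $\rho\le4$, the image of the Galois group contains an abelian subgroup $A$ acting simply transitively on the $H_i$. Its invariants have rank one, so it acts transitively on the basis $D_i$ too. Hence $D_1=uH_1$ for a unit $u\in\mathbb Z[A]$. These units are $\pm A$ [Hi], which gives the first assertion.

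For $X_{(3,3)}$ and $X_{(1,1,1,1)}$ the $D_i$ are then rational surfaces while $b_3(X)>0$, contradicting Lemma 2. For $(\mathbb P^1)^3$, the $D_i$ meet in one point. For the flag threefold, the equality $\chi(U_{\overline k})=1$ forces $D_1\cap D_2$ to be a pair of lines, and their common point is rational. ∎

### 4.1. Forms of $X_{(2,2,2)}$

Here $X$ is defined by three nondegenerate bilinear forms $b_{ij}$. Forgetting the $l$-th factor contracts a divisor $E_l$ onto a curve in the flag threefold $\{b_{ij}=0\}$, and the fibers of $E_l$ are lines in that factor. Each projection to $\mathbb P^2$ is a conic bundle whose discriminant is a smooth conic [KP21, §2].

**Proposition 12.** *If $Y$ contains a form of $\mathbb A^3$, then $E_1\cap E_2\cap E_3$ has a $k$-point. Conversely, $Y$ then contains $\mathbb A^3_k$.*

*Proof.* Each $D_i$ is the preimage of a line $L_i$, and $\chi(D_i)\ge5$. Some Galois element permutes the $D_i$ cyclically. Since $\chi(X)=8$, the set $W=D_1\cap D_2\cap D_3$ satisfies
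$$\chi(W)=7-3\chi(D_1)+3\chi(D_1\cap D_2)\equiv1\pmod3.\tag{4.1}$$
The restrictions of the $b_{ij}$ to $L_i\times L_j$ have a common rank, which is one or two.

In rank two, $W$ is the fixed locus of an automorphism of $L_1$, so it is a single point by (4.1). Then $\chi(D_i\cap D_j)\ge3$. Since $D_i\cap D_j$ maps onto a smooth rational curve in $L_i\times L_j$, it contains a fiber of $E_l$. This fiber meets $D_l$. So the rational point $W$ lies on every $E_l$.

In rank one, $W$ has equations $l_1m_2=l_2m_3=l_3m_1=0$, with $l_i,m_i$ linear on $L_i$. By symmetry, $l_i$ and $m_i$ are proportional for all $i$ or for none. In the second case $W$ has two points, contradicting (4.1). In the first, $W$ consists of three concurrent fibers of $E_1,E_2,E_3$, and their common point is rational.

Conversely, let $P$ be a $k$-point of $E_1\cap E_2\cap E_3$. Let $L_i$ be the image in the $i$-th plane of the fiber of $E_i$ through $P$. Choose coordinates $(w_i:u_i:v_i)$ in which $P$ projects to $(0:0:1)$ and $L_i=\{w_i=0\}$. Then
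$$b_{ij}=\alpha_{ij}v_iw_j+\alpha_{ji}w_iv_j+(\text{terms without }v_i,v_j).$$
Smoothness at $P$ means that $\alpha_{12}\alpha_{23}\alpha_{31}+\alpha_{21}\alpha_{32}\alpha_{13}\ne0$. On the open set $U=\{w_1=w_2=w_3=1\}$, which is defined over $k$, this is also the determinant of the three equations as a linear system in the $v_i$. So $u_1,u_2,u_3$ are coordinates on $U_{\overline k}$.

The span of $1,u_1,u_2,u_3$ is determined by the pencils of lines through the images of $P$. It is therefore Galois stable, and $U\simeq\mathbb A^3_k$. ∎

### 4.2. Forms of $X_{(4,4)}$

There are two contractions $\pi_i:X\to Q_i$, which blow up rational normal quartics $\Gamma_i$ in smooth quadrics. We have $H_2=2H_1-E_1$, and the fibers of $E_2$ are the secant lines of $\Gamma=\Gamma_1$ contained in $Q=Q_1$ [KP21, §2.1]. Tangent lines count as secants.

Write $\Gamma$ as $\gamma(t)=(1:t:\dots:t^4)$, and write $Q=\sum a_ig_i$ with
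$$\begin{aligned}g_0&=x_0x_2-x_1^2,& g_1&=x_0x_3-x_1x_2,& g_2&=x_0x_4-x_2^2,\\ g_3&=x_1x_3-x_2^2,& g_4&=x_1x_4-x_2x_3,& g_5&=x_2x_4-x_3^2 .\end{aligned}$$

The secant cubic $\det(x_{i+j})=0$ has transversal $A_1$ singularities along $\Gamma$. In the blow-up of $\mathbb P^4$ along $\Gamma$, its transform cuts $X$ along $E_2\sim3H_1-2E_1$. It cuts the exceptional divisor along $\Gamma\times\Gamma$, where $(p,p')$ stands for the plane spanned by $2p+p'$. So $E_1\cap E_2$ is the symmetric curve
$$Q(\gamma(s),\gamma(t))/(s-t)^2=0.$$
At a singular point $(p,p')$, both $T_pQ$ and $T_{p'}Q$ cut out $2p+2p'$ on $\Gamma$, so $p=p'$. Hence the points of tangency of $E_1$ and $E_2$ correspond to the points $p$ with $T_pQ\cdot\Gamma=4p$. For $p=\gamma(\infty)$ this condition reads $a_4=a_5=0$.

**Proposition 13.** *If $Y$ contains a form of $\mathbb A^3$, then $E_1$ and $E_2$ are tangent at a $k$-point. Conversely, $Y$ then contains $\mathbb A^3_k$.*

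*Proof.* The divisor $D_1$ is the preimage of a quadric surface $S\subset Q$, and $D_2$ is the transform of a quartic surface $F\supset\Gamma$. Put $B=D_1\cap D_2$, $B'=S\cap F$ and $\epsilon=b_2(S)$. Let $m$ be the number of points of $S\cap\Gamma$. By Lemma 2, $H_1(B')=0$, the components of $B$ generate $H_2(X)$, and $n(B)=2(\epsilon+m-1)$.

A curve of degree $a$ in $Q$ meeting $\Gamma$ in length $c$ has bidegree $(a,2a-c)$ in $X$. Some Galois element $\tau$ exchanges $D_1$ and $D_2$, preserves the cycle $B$ and reverses bidegrees. So $B$ contains equally many, say $r$, fibers of $E_1$ and secant lines. The fiber $f_p$ over $p\in S\cap\Gamma$ lies in $B$ exactly when $F$ is singular at $p$. The number of remaining components is
$$n'=2(\epsilon-1+m-r),\qquad r+n'\le4.$$
The surface $D_1$ is singular along $f_p$ exactly when $S$ is a cone with vertex $p$. If moreover $B'$ contains three lines, they are not coplanar, so $F$ is singular at $p$.

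*Case $n'=4$.* Then $r=0$ and $B'$ consists of four lines. They contain no cycle, so $S$ is a cone and $m=2$. By symmetry each line has bidegree $(1,1)$ and so meets $\Gamma$. Hence the vertex lies on $\Gamma$ and $r\ge1$, a contradiction.

*Case $n'=2$.* A symmetric pair of positive bidegrees does not generate $\mathbb Z^2$, so $r\ge1$.

Suppose first that the two components are a line and a conic. Then $r=1$, and the three components of $B'$ meet pairwise, so they are concurrent. Thus $S$ is smooth and $m=1$. By symmetry the conic meets $\Gamma$ in length at least two. It is therefore tangent to the secant line, which is impossible on a smooth quadric.

So both components are lines of bidegree $(1,1)$, and $B'$ consists of $r+2$ lines meeting $\Gamma$. If $S$ is smooth, then $m=r$, and we get three concurrent lines or a cycle of four. So $S$ is a cone, $m=r+1$, and the vertex $p$ lies on $\Gamma$. Then $f_p$ is a multiple component of $B$. By symmetry so is a secant line, along which $F$ is singular. Degrees give $r=1$. This secant joins $p$ to the other point of $S\cap\Gamma$. So $F$ is singular at both points, contradicting $r=1$.

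*Case $n'=0$.* Here $S$ is a cone and $B'$ consists of $r=m$ secant lines.

Suppose that $r\ge2$. Distinct secants meet only on $\Gamma$, so the vertex $p$ lies on $\Gamma$. The secants in $S$ join $p$ to the points of $S\cdot\Gamma-2p$. Hence $r=2$ and $S\cdot\Gamma=3p+p'$. So $B$ is the chain formed by the tangent line at $p$, the fiber $f_p$, the line $pp'$ and the fiber $f_{p'}$. Thus $\tau(f_p)=pp'$, and $D_2$ is the unique member of $|H_2|$ singular along $pp'$.

Taking $p=\gamma(\infty)$ and $p'=\gamma(0)$, we get $S=\{x_1=0\}$ and $F=\{g_3=0\}$. The complements of $S$ in $Q$, $F$ and $\Gamma$ are $\mathbb A^3$, $\mathbb A^2$ and $\mathbb A^1\setminus\{0\}$. So $\chi(X\setminus (D_1\cup D_2))=0$, a contradiction.

Therefore $r=m=1$. Taking $p=\gamma(\infty)$, we have $S=\{x_0=0\}$. It contains the tangent line at $p$, so $a_5=0$. Its discriminant is then a nonzero multiple of $a_4^4$, so $a_4=0$. The two components of $B$ meet in a rational point, which is the point of tangency $(p,p)$.

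Conversely, let $P$ be a rational point of tangency. Let $D_i$ be the preimage of the osculating hyperplane of $\Gamma_i$ at $\pi_i(P)$, and let $U\subset Y$ be the complement of $D_1\cup D_2$. We may assume that $\pi_1(P)=\gamma(\infty)$ and $a_4=a_5=0$. Smoothness of $Q$ gives $a_2a_3\ne0$.

The secant through $\gamma(s)$ and $\gamma(t)$ is mapped by $(g_0:\dots:g_5)$ to
$$(1:e:e^2:h:eh:h^2),\qquad e=s+t,\quad h=st.$$
It lies in $Q$ when $a_0+a_1e+a_2e^2+a_3h=0$. So $e$ is a coordinate on $\Gamma_2$, and $g_0,g_1$ vanish to orders four and three at the point $\pi_2(P)=\{e=\infty\}$. Thus $D_1=\{x_0=0\}$ and $D_2=\{g_0=0\}$.

The chart $x_0=1$ of $Q$ has coordinates $x_1,g_0,g_1$, and $\Gamma=\{g_0=g_1=0\}$ there. So $U_{\overline k}$ has coordinates $x_1,\ g_1/g_0,\ g_0$. The pencils $\langle x_0,x_1\rangle$ and $\langle g_0,g_1\rangle$ consist of the hyperplanes containing the two osculating planes. Hence the span of $1,x_1,g_1/g_0$ is Galois stable. This makes $U$ an $\mathbb A^1$-bundle over $\mathbb A^2_k$, and so $U\simeq\mathbb A^3_k$. ∎

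## 5. Application: cylinders in Mori Fiber Spaces

*Proof of the Theorem.* Suppose that $Y$ contains a form of $\mathbb A^3$, with boundary $D$. Then $Y$ is geometrically rational of Picard number one, hence Fano. If its geometric Picard number is larger than one, we apply Lemma 11 and Propositions 12 and 13.

Otherwise Theorem 1 applies, and $D_{\overline k}$ is a hyperplane section with $b_2=1$. A form of $\mathbb P^3$ with a hyperplane defined over $k$ is trivial. For $Q$, the boundary is a cone, whose vertex is a $k$-point. For $V_5$, the boundary contains a unique special line by §1.2; this is the argument of [DK]. For $V_{22}$ we apply Theorem 9.

Conversely, a projective homogeneous variety with a $k$-point is the quotient of a semisimple group by a parabolic subgroup defined over $k$. Its big cell is $\mathbb A^3_k$. In case (2), $Y\setminus Z_\lambda\simeq\mathbb A^3_k$. The remaining cases are Theorem 9 and Propositions 12 and 13. ∎

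The Corollary follows, since the generic fiber of a Mori Fiber Space has Picard number one.

**Example 14.** All eight families occur. The homogeneous ones have quasi-split forms of Picard number one, the split $V_5$ has special lines, and Example 10 is defined over $\mathbb Q$.

For $X_{(4,4)}$, let $Q$ be the $\mathrm{PGL}_2$-invariant quadric of binary quartics and $\Gamma$ the curve of fourth powers. The Hessian induces an involution of $X$ which exchanges $H_1$ and $H_2$ and commutes with $\mathrm{PGL}_2$. By invariance, $E_1\cap E_2$ is twice the diagonal of $\Gamma\times\Gamma$, and the involution fixes this diagonal pointwise. The twist of $X$ by any quadratic field extension therefore has Picard number one and contains $\mathbb A^3_k$.

For $X_{(2,2,2)}$, take $b_{i,i+1}=w_iv_{i+1}+2v_iw_{i+1}+u_iu_{i+1}$, with indices modulo three. The group $\mathfrak S_3$ acts by permuting the factors, odd permutations also exchanging $v$ and $w$. The set $E_1\cap E_2\cap E_3$ consists of the two points $\{u_i=v_i=0\}$ and $\{u_i=w_i=0\}$, which are exchanged by the transpositions. The twist by a cyclic cubic extension contains $\mathbb A^3_k$, whereas the twist by an $\mathfrak S_3$-extension does not.

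Both extensions exist for $k=\mathbb C(t)$. So a Mori Fiber Space over a curve can have general fibers containing $\mathbb A^3$ and no vertical $\mathbb A^3$-cylinder, in contrast with the case of $V_5$ in [DK].
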